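\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title[A double count on generalized Kummer schemes]{The Euler characteristics of generalized Kummer schemes by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's formula for the Euler characteristics of the generalized Kummer schemes of $A\times Y$, with $A$ abelian and $Y$ smooth and quasi-projective. The proof integrates one function, the length of a subscheme at a point, in two ways.
\end{abstract}

\maketitle

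\section{Introduction}
All schemes in this note are quasi-projective over $\mathbb{C}$, and points are closed points. Fix an abelian variety $A$ of dimension $g\geq 1$ and a smooth quasi-projective variety $Y$ of dimension $r$, and put $X=A\times Y$. Adding up the $A$-coordinates of the points of a finite subscheme, with multiplicities, defines a morphism
\[
\pi_n:\Hilb^n(X)\rightarrow A .
\]
The \textit{generalized Kummer scheme} is $K_n(X)=\pi_n^{-1}(0)$.

Let $P_m(k)$ be the number of $m$-dimensional partitions of $k$, that is, of monomial ideals of colength $k$ in $\mathbb{C}[z_1,\dots,z_m]$. We write
\[
P(t)=\sum_{k\geq 0}P_{r+g}(k)\,t^k=1+t+\cdots .
\]
Our purpose is to give a simpler proof of the following result.

\begin{thm}[Shen {\cite[Theorem 1.1]{S}}]\label{main}
For all $A$ and $Y$ as above,
\[
\exp\Big(\sum_{n\geq 1}\frac{\chi(K_n(X))}{n^{2g}}\,t^n\Big)=P(t)^{\chi(Y)}.
\]
\end{thm}

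The case $X=A$ had been conjectured by Gulbrandsen \cite{Gul2}. For an abelian surface, the $K_n(A)$ are Beauville's generalized Kummer varieties \cite{B}, and the theorem reads $\chi(K_n(A))=n^3\sum_{d|n}d$. This formula is due to G\"ottsche \cite{Go}, with further proofs in \cite{GS,D,Gul1}. For an abelian threefold the theorem gives $\chi(K_n(A))=n^5\sum_{d|n}d^2$, which determines the degree zero Donaldson--Thomas invariants of \cite{Gul2}.

We know of four earlier proofs in arbitrary dimension. Shen \cite{S} reduces to the case where $A$ has an elliptic factor, stratifies by partitions of $n$, and solves a recursion for the strata taken from \cite{Gul1}. Gulbrandsen and Ricolfi \cite{GR} independently treated abelian threefolds, and noted that their argument covers $X=A$ for every $g$. Theirs is the most elementary of the four: it also stratifies by partitions, derives the recursion from an incidence correspondence between pairs of strata, and solves it by induction. Morrison and Shen \cite{MS} specialize an identity of Hodge structures, obtained from a power structure relative to $A$. Oberdieck and Shen \cite[Section 3]{OS} reduce to simple $A$ and use a power structure on an equivariant Grothendieck ring, together with a calculation for symmetric products from \cite{MS}.

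The proof below has no stratification by partitions, recursion, power structure or change of $A$. It does not use Cheah's formula \cite{C} for $\chi(\Hilb^n)$ either. Let $\ell(Z,x)$ be the length of a finite subscheme $Z$ at a point $x$. There are two steps.

\smallskip
\noindent{\bf Step 1.} Split off the part of $Z$ supported at $x$. This shows that the integrals $c_n$ of $\ell(-,x)$ over $\Hilb^n(X)$ are the coefficients of $tP'(t)/P(t)$.

\noindent{\bf Step 2.} Integrate $\ell$ over $K_n(X)\times X$ in two ways. This gives
\[
n\,\chi(K_n(X))=n^{2g}\chi(Y)\,c_n .
\]

The closest earlier argument is the incidence correspondence of \cite{Gul1} and \cite[Section 2.4]{GR}, which also marks a point and translates. There the marked point has a prescribed multiplicity and is deleted, so that one stratum is compared with another. Here it is weighted by its multiplicity and kept, so that all of $K_n(X)$ is compared with $\Hilb^n(X)$ at once. The other ingredients are familiar. The two lemmas of Section 2 are standard. Removing a translation symmetry by fixing the position of part of a subscheme is common in reduced Donaldson--Thomas theory \cite{Br,BOPY}. The operator $t\frac{d}{dt}$ is used in \cite[Section 4]{S} to solve the recursion, and reading it as the marking of a point is the ``pointing'' of enumerative combinatorics \cite{FS}.

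\section{The geometry of translations and local lengths}
For a constructible function $\varphi:V\rightarrow\mathbb{Z}$, put $\int_V\varphi\,d\chi=\sum_k k\,\chi(\varphi^{-1}(k))$, where $\chi$ is extended additively to constructible sets. We use the Fubini theorem for this integral (\cite[Proposition 1]{M}; see also \cite[Section 3.2]{J}): for any morphism $f:V\rightarrow W$, the function $w\mapsto\int_{f^{-1}(w)}\varphi\,d\chi$ is constructible, and its integral over $W$ is $\int_V\varphi\,d\chi$. In particular, if every fiber of $f$ has exactly $N$ points, then
\begin{equation}\label{cover}
\int_V(\psi\circ f)\,d\chi=N\int_W\psi\,d\chi
\end{equation}
for every constructible function $\psi$ on $W$.

\begin{definition}
For $Z\in\Hilb^n(X)$ and $x\in X$, the \textit{local length} is
\[
\ell(Z,x)=\dim_{\mathbb{C}}\mathcal{O}_{Z,x}.
\]
\end{definition}

This is the multiplicity of $x$ in the cycle of $Z$. It is a constructible function on $\Hilb^n(X)\times X$, because for $k\leq n$ the locus $\ell\geq k$ is pulled back, by the Hilbert--Chow morphism, from the image of
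\[
\Sym^{n-k}(X)\times X\rightarrow\Sym^n(X)\times X,\qquad(\xi,x)\mapsto(\xi+k[x],x).
\]

The group $A$ acts on $X$ by translating the first factor. We write $Z+a$ for the translate of a subscheme $Z$ by $a\in A$.

\begin{lem}\label{translate}
For $n\geq1$, every fiber of the morphism
\[
\tau:K_n(X)\times A\rightarrow\Hilb^n(X),\qquad(Z,a)\mapsto Z-a
\]
has exactly $n^{2g}$ points. Consequently $\chi(\Hilb^n(X))=0$.
\end{lem}

\begin{proof}
The fiber over $W$ consists of the pairs $(W+a,a)$ with $\pi_n(W)+na=0$, and this equation has $n^{2g}$ solutions $a\in A$. By (\ref{cover}), $n^{2g}\chi(\Hilb^n(X))$ equals $\chi(K_n(X))\chi(A)$, which is zero since $g\geq1$.
\end{proof}

Let $\Hilb^k(X)_x\subset\Hilb^k(X)$ be the closed locus of subschemes supported at $x$.

\begin{lem}[see \cite{C}]\label{punctual}
For every $x\in X$ and $k\geq0$, we have $\chi(\Hilb^k(X)_x)=P_{r+g}(k)$.
\end{lem}

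\begin{proof}
Since $X$ is smooth, this locus parametrizes the ideals of colength $k$ in
\[
\mathcal{O}_{X,x}/\mathfrak{m}_x^k\cong\mathbb{C}[z_1,\dots,z_{r+g}]/(z_1,\dots,z_{r+g})^k .
\]
The torus $(\mathbb{C}^*)^{r+g}$ acts by scaling the variables, and its fixed points are the monomial ideals. A scheme with a torus action has the same Euler characteristic as its fixed locus \cite{BB}.
\end{proof}

\section{Step 1}
\begin{prop}\label{step1}
The numbers $c_n=\int_{\Hilb^n(X)}\ell(Z,x)\,d\chi$ do not depend on the point $x\in X$, and
\[
\sum_{n\geq1}c_nt^n=\frac{tP'(t)}{P(t)}.
\]
\end{prop}

\begin{proof}
Fix $x$, and let $U(t)=\sum_{j\geq0}\chi(\Hilb^j(X\setminus\{x\}))\,t^j$. A finite subscheme of $X$ is, in a unique way, the disjoint union of a subscheme supported at $x$ and a subscheme missing $x$. So disjoint union is a bijective morphism
\begin{equation}\label{split}
\coprod_{k=0}^{n}\Hilb^k(X)_x\times\Hilb^{n-k}(X\setminus\{x\})\rightarrow\Hilb^n(X),
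\end{equation}
and $\ell(-,x)$ equals $k$ on the $k$-th piece. We integrate the two functions $1$ and $\ell(-,x)$ by means of (\ref{split}) and Lemma \ref{punctual}:
\[
\sum_{n\geq0}\chi(\Hilb^n(X))\,t^n=P(t)\,U(t),\qquad
\sum_{n\geq1}c_nt^n=tP'(t)\,U(t).
\]
The first series is $1$ by Lemma \ref{translate}. Hence $U(t)=1/P(t)$ for every $x$, and the second identity is the claim.
\end{proof}

\section{Step 2}
\begin{prop}\label{step2}
For $n\geq1$, we have $n\,\chi(K_n(X))=n^{2g}\chi(Y)\,c_n$.
\end{prop}

\begin{proof}
For fixed $Z$, the function $\ell(Z,-)$ on $X$ has finite support and its values add up to $n$, so its integral is $n$. Therefore
\begin{align*}
n\,\chi(K_n(X))
&=\int_{K_n(X)\times A\times Y}\ell\big(Z,(a,y)\big)\,d\chi
&&\text{(Fubini)}\\
&=\int_{K_n(X)\times A\times Y}\ell\big(Z-a,(0,y)\big)\,d\chi
&&\text{(translation by $-a$)}\\
&=n^{2g}\int_{\Hilb^n(X)\times Y}\ell\big(W,(0,y)\big)\,d\chi
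&&\text{((\ref{cover}) for $\tau\times\mathrm{id}_Y$)}\\
&=n^{2g}\chi(Y)\,c_n
&&\text{(Fubini, Proposition \ref{step1}).}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $P(0)=1$, Propositions \ref{step2} and \ref{step1} give
\[
\sum_{n\geq1}\frac{\chi(K_n(X))}{n^{2g}}\,t^n
=\chi(Y)\sum_{n\geq1}\frac{c_n}{n}\,t^n
=\chi(Y)\log P(t).
\]
Now exponentiate.
\end{proof}

\begin{remark}
Shen observes in \cite[Remark 3.2]{S} that the formula extends from products to fibrations over $A$. This extension can also be read off from (\ref{split}).

Let $X$ now be any smooth variety of dimension $r+g$. For a closed subset $S\subset X$, let $F_S(t)$ be the generating series of the Euler characteristics of the loci of subschemes supported on $S$. Restricting (\ref{split}) to these loci shows that, for $x\in S$, the integrals of $\ell(-,x)$ over them have generating series $F_S\cdot tP'/P$. Integrating over $x\in S$ gives $tF_S'=\chi(S)\,F_S\cdot tP'/P$. Hence $F_S=P^{\chi(S)}$, which for $S=X$ is Cheah's formula.

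Suppose that $X\rightarrow A$ is a morphism all of whose fibers have Euler characteristic $\chi(Y)$. The fiber of $\Hilb^n(X)\rightarrow\Sym^n(A)$ over $\sum n_i[a_i]$, with the $a_i$ distinct, then has Euler characteristic $\prod_i[t^{n_i}]P(t)^{\chi(Y)}$, exactly as for $A\times Y$. As in \cite{S}, integrating over the cycles with sum $0$ yields $\chi(K_n(X))=\chi(K_n(A\times Y))$.
\end{remark}

\end{document}
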